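# Conformal Killing–Yano 2-forms with simple spectrum: automatic integrability and local classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mason and Taghavi-Chabert proved that a conformal Killing–Yano 2-form $\phi$ with simple spectrum on a Riemannian $2m$-manifold defines $2^m$ complex structures, provided $d\phi$ satisfies an extra condition. We improve both the hypothesis and the conclusion. In dimension six, with no condition on $d\phi$, at least six of the eight structures are integrable near generic points where the Weyl tensor is nonzero. In higher dimensions, for nonresonant eigenvalues, the extra condition is automatic outside two explicit degenerate situations. Finally, for every $m\ge3$ we determine all metrics and forms satisfying the condition, near generic points.

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian manifold of dimension $2m$, with Weyl tensor $W$. A 2-form $\phi$ is *conformal Killing–Yano* (CKY) if
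$$(\nabla_X\phi)(Y,Z)=\tfrac13d\phi(X,Y,Z)+g(X,Y)K(Z)-g(X,Z)K(Y)\tag{1}$$
for some 1-form $K$. It is *Killing* if $K=0$.

We assume throughout that $\phi$ has *simple spectrum*. This means that $TM$ is an orthogonal sum of plane fields $E_1,\dots,E_m$, with metrics $g_i$ and local area forms $\omega_i$, and
$$\phi=\sum x_i\omega_i,\qquad x_1^2,\dots,x_m^2\ \text{ nonzero and distinct}.$$
When $\phi$ is CKY we call $(g,\phi)$ a *pair*. Then $(e^{2u}g,e^{3u}\phi)$ is also a pair, said to be *conformal* to the first. A *product* of Killing pairs carries the product metric and the sum of the forms.

The choices of orientations of the $E_i$ give $2^m$ orthogonal almost complex structures.

### Known results

The main theorem of Mason and Taghavi-Chabert [1, Theorem 3.1] says that all $2^m$ structures are integrable if
$$d\phi\ \text{ vanishes on }E_i\times E_j\times E_l\ \text{ for all distinct }i,j,l.\tag{H}$$
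This is their hypothesis in the component form used in their proof. It is vacuous for $m=2$.

The later version [2, Proposition 4.6] retains a hypothesis on $d\phi$. The higher-dimensional Goldberg–Sachs theorem [3] derives integrability from curvature, but needs a condition on the Cotton tensor and a genericity assumption on $W$.

Local normal forms are known when $\phi$ is closed [4, 5], for the forms arising from Hamiltonian 2-forms on Kähler manifolds [6], and for Killing forms in dimension four [7]. Compact symmetric spaces are treated in [8], and homogeneous Killing examples in [9]. I know of no earlier result that removes (H) or classifies the pairs satisfying it.

### Removing the hypothesis

**Theorem A.** *Let $(g,\phi)$ be any pair in dimension six. Near every point of a dense open subset of $\{W\ne0\}$, at least six of the eight almost complex structures are integrable.*

Call $\phi$ *nonresonant* if no sum $\pm x_i\pm x_j\pm x_l$, with $i,j,l$ distinct, equals $0$ or one of $x_1,\dots,x_m$. This holds on a dense open set whenever the ratios $x_2/x_1,\dots,x_m/x_1$ are functionally independent.

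**Theorem B.** *Let $(g,\phi)$ be a nonresonant pair with $m\ge4$. Suppose that $d\phi$ does not vanish on $E_i\times E_j\times E_l$ at a point $p$, where $i,j,l$ are distinct. Put $E=E_i\oplus E_j\oplus E_l$. Then at least one of the following holds:*

1. *$W_p$ is invariant under $SO(E_p)\cong SO(6)$;*
2. *near $p$, the pair is conformal to a product of two Killing pairs, one of them tangent to $E$.*

*If $g$ is Einstein, then alternative 1 holds. This last assertion is also true for $m=3$, where it says that $W_p=0$.*

Section 6 shows that "six" is optimal, that both alternatives are needed, and that nonresonance cannot be omitted.

### Classification

We use two families of models, defined for $m\ge2$. Below, $(\Sigma_l,\gamma_l)$ are arbitrary oriented Riemannian surfaces with area forms $\Omega_l$, and $X,X_j$ are arbitrary nonvanishing functions of one variable. We restrict to open sets where $g$ is positive definite and the spectrum is simple.

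**The models $\mathcal V(k,f)$.** For $k=1,0,-1$, let $S(t)=\sinh t,\ t,\ \sin t$ respectively, and let $f''=kf$. Write $\{1,\dots,m\}=A\sqcup D$. Let $\theta_j$ be a coordinate for $j\in A$ and a constant for $j\in D$. Put
$$\Theta=\tfrac12\sum_i\theta_i,\qquad P_j(t)=\prod_{i\ne j}S(t-\theta_i),\qquad U_j=P_j(\theta_j)\ne0.$$
Let $\mathcal P$ be the space of homogeneous polynomials of degree $m-1$ in $S(t),S'(t)$ that vanish at $t=\theta_l$ for all $l\in D$. It has dimension $|A|$. Take a principal $\mathcal P^*$-bundle over $\prod_{l\in D}\Sigma_l$ with a connection form $\sigma$ such that
$$d\sigma(P)=-\sum_{l\in D}P'(\theta_l)\,\Omega_l\qquad\text{for each fixed }P\in\mathcal P.\tag{2}$$
For $j\in A$ define $\vartheta_j=\sigma(P_j)/U_j$ pointwise. The model is
$$\begin{aligned}g&=\sum_{l\in D}|U_l|\gamma_l+\sum_{j\in A}U_j\Big(\frac{d\theta_j^2}{X_j(\theta_j)}+X_j(\theta_j)\vartheta_j^2\Big),\\ \phi&=\sum_{l\in D}f(\theta_l-\Theta)U_l\Omega_l+\sum_{j\in A}f(\theta_j-\Theta)U_j\,d\theta_j\wedge\vartheta_j.\end{aligned}\tag{3}$$

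**The models $\mathcal L$.** Let $x_1$ be a constant and let $x_2,\dots,x_m$ be nonconstant affine functions of a coordinate $u$. Let $\vartheta$ be a connection form on an $\mathbb R$-bundle over $\prod_{i\ge2}\Sigma_i$ with $d\vartheta=2x_1\sum_{i\ge2}x_i'\,\Omega_i$. The model is
$$g=\frac{du^2}{X(u)}+X(u)\vartheta^2+\sum_{i\ge2}|x_i^2-x_1^2|\gamma_i,\qquad \phi=x_1\,du\wedge\vartheta+\sum_{i\ge2}x_i(x_i^2-x_1^2)\Omega_i.\tag{4}$$

**Theorem C.** *All these models are pairs satisfying* (H). *Conversely, let $m\ge3$ and let a pair satisfy* (H). *Near every point of a dense open set, it is conformal to one of the following:*

- **(I)** *$\mathcal V(k,f)$ with $|A|\ge2$ and $f(t)=\sinh t$, $\cosh t$, $t$ or $\sin t$;*
- **(II)** *a product of one or more Killing pairs, each of which is a surface with a constant multiple of its area form, a model $\mathcal L$, or the rescaling $(e^{-2\Theta}g,e^{-3\Theta}\phi)$ of a model $\mathcal V(1,\exp)$.*

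*The four classes in* (I) *and the class* (II) *are mutually exclusive.*

A symmetric operator on $\Lambda^2TM$ commuting with $SO(E)$ has an eigenvalue of multiplicity at least $15$. Theorems B and C therefore give the following.

**Corollary D.** *Let $m\ge4$. Suppose that a nonresonant pair is nowhere locally conformal to a nontrivial product, and that on a dense set all eigenvalues of its Weyl operator have multiplicity less than $15$. Then all $2^m$ structures are integrable, and near generic points the pair is conformal to* (3) *or* (4).

Several of the metrics are familiar. For $k=1$, the metric $e^{2\Theta}g$ is a generalised Kerr–NUT–(A)dS metric [5], and $f=\exp$ gives its closed CKY form. For $k=0$ we obtain Kähler metrics of [6]. When $D=\emptyset$, the metrics (3) are conformal to members of a larger family arising from Killing–Yano tensors with torsion [10]. The three values of $k$ parallel the three ambitoric types in dimension four [11]. The new content of Theorem C is the complete list of pairs, with no closedness, Kähler, curvature or symmetry assumption. Odd dimensions and indefinite signatures are not treated here.

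## 2. The eigenframe

We use the null eigenframe of [1]. Indices $i,j,l$ are positive, while $a,b,c,d,n$ range over $\{\pm1,\dots,\pm m\}$. Indices are *separated* if their absolute values are distinct. There is no summation convention.

Choose a complex frame with $e_{\pm i}$ spanning $E_i\otimes\mathbb C$, and
$$e_{-a}=\bar e_a,\qquad g_{ab}=\delta_{a,-b},\qquad \omega_i=\mathrm i\,e^i\wedge e^{-i}.$$
Put $x_{-i}=-x_i$, so that $\phi_{ab}=\mathrm ix_ag_{ab}$. Reversing the orientation of $E_i$ exchanges the labels $\pm i$. Write
$$\Gamma_{abc}=g(\nabla_{e_a}e_b,e_c),\qquad \tau=d\phi/3\mathrm i,\qquad \xi_a=x_a^{-2}.$$

Define real 1-forms $\kappa$ and $r_a$ by $\kappa(e_b)=e_b\log|x_b|$ and $r_a=d\log|x_a|-\kappa$. Thus
$$r_{ab}:=r_a(e_b)=e_b\log|x_a/x_b|,\qquad r_a|_{E_{|a|}}=0,\qquad dr_a=-d\kappa .$$
A conformal change multiplies each $x_a$ by $e^u$ and adds $du$ to $\kappa$. It preserves each $r_a$ and condition (H).

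For separated $a,b$ put $p_{ab}=e_b\log|x_b-x_a|$ and
$$q_{ab}=p_{-a,b}-p_{ab}=\frac{2x_ax_b}{x_b^2-x_a^2}r_{ab},\qquad h_{ab}=p_{-a,b}+p_{ab}=2\kappa(e_b)+\frac{2\xi_b}{\xi_b-\xi_a}r_{ab}.\tag{5}$$

**Lemma 1.** *A 2-form with simple spectrum is CKY if and only if, for separated indices,*
$$\Gamma_{aab}=0,\qquad \Gamma_{a,b,-a}=p_{ab},\qquad (x_b+x_c)\Gamma_{abc}\ \text{ is totally skew}.\tag{6}$$
*The last quantity then equals $\tau_{abc}$. Moreover:*

**(a)** *The pair is Killing if and only if $\kappa=0$.*

**(b)** *Let $I$ contain one index from each set $\{i,-i\}$. The span of the $e_a$, $a\in I$, is integrable if and only if $\tau_{abc}=0$ for all $a,b,c\in I$.*

**(c)** *For separated $a,b$ we have $g([e_a,e_{-a}],e_b)=q_{ab}$. If $\tau_{abc}=0$ for all $c$ separated from $a,b$, then $[e_a,e_b]\in\operatorname{span}(e_a,e_b)$.*

**(d)** *Suppose $\kappa=0$, and partition $\{1,\dots,m\}$ into blocks. If $r_{ab}$ and $\tau_{abc}$ vanish for all separated indices meeting more than one block, then the pair is locally a product over the blocks.*

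*Proof.* Equation (1) reads
$$e_a(x_b)g_{bc}+(x_b+x_c)\Gamma_{abc}=\tau_{abc}-\mathrm i(g_{ab}K_c-g_{ac}K_b).$$
The components $c=-b$ say that $\mathrm iK_b=e_b(x_b)$, and that $\tau_{a,b,-b}=e_a(x_b)$ for separated $a,b$. The remaining components are then (6). Conversely, given (6), these formulas define $K$ and $\tau$, and skew-symmetrisation gives $3\mathrm i\tau=d\phi$. This also proves (a).

Next, $g([e_a,e_b],e_c)=\Gamma_{abc}-\Gamma_{bac}$, which gives (c). A tensor symmetric in its first two indices and skew in its last two is zero, which gives (b).

In (d), $\Gamma_{abc}=0$ whenever $b,c$ are separated and $a,b,c$ meet more than one block. So each block spans a parallel distribution, and the corresponding part of $\phi$ is parallel along the other blocks. ∎

## 3. Proofs of Theorems A and B

### 3.1 Curvature identities

Put $R_{abcd}=g(R(e_a,e_b)e_c,e_d)$. For a symmetric tensor $\Pi$, put
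$$(g\circ\Pi)_{abcd}=g_{ac}\Pi_{bd}+g_{bd}\Pi_{ac}-g_{ad}\Pi_{bc}-g_{bc}\Pi_{ad}.$$
With $N=-\mathrm i\nabla K$, the Ricci identity applied to (1) gives
$$(x_c+x_d)R_{abcd}=\nabla_a\tau_{bcd}-\nabla_b\tau_{acd}+g_{bc}N_{ad}-g_{bd}N_{ac}-g_{ac}N_{bd}+g_{ad}N_{bc}.$$
Add the same equation with $(a,b)$ and $(c,d)$ exchanged. Since $d\tau=0$, the right side becomes $-g\circ(N+N^T)$. The left side is a constant multiple of the action of $\phi\in\mathfrak{so}(TM)$ on $R$. Taking Weyl parts gives the known identity (see [1])
$$(x_a+x_b+x_c+x_d)W_{abcd}=0.\tag{7}$$

Call $W$ *diagonal* if $W_{abcd}=0$ unless the indices form two opposite pairs. By (7) and simplicity of the spectrum, any other nonzero component has three separated indices. Hence nonresonance implies that $W$ is diagonal.

For any decomposition $R=V+g\circ\Pi$, put $F_{abc}=\nabla_a\Pi_{bc}-\nabla_b\Pi_{ac}$. The cyclic sum of $F$ vanishes, and the second Bianchi identity is
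$$B_{abc|dn}:=\sum_{\mathrm{cyc}(abc)}\nabla_aV_{bcdn}=\sum_{\mathrm{cyc}(abc)}(g_{ad}F_{bcn}-g_{an}F_{bcd}).\tag{8}$$

### 3.2 Diagonal Weyl tensors

Suppose $W$ is diagonal on an open set. Subtract from $W$ a tensor of the form $g\circ\sum u_ig_i$ to obtain a diagonal tensor $V$ with $V_{a,-a,a,-a}=0$. For separated $a,b$ put
$$w_{ab}=V_{a,b,-a,-b},\qquad z_{ab}=V_{a,-a,b,-b}=w_{ab}-w_{a,-b}.$$
The last equality is the first Bianchi identity. Note that $w_{ab}=w_{ba}=w_{-a,-b}$.

For separated $b,c,d$ and any $n$, expanding the covariant derivative gives
$$\begin{aligned}\nabla_nV_{d,b,-d,c}&=\Gamma_{nbc}(w_{db}-w_{d,-c}),\\ \nabla_nV_{d,-d,b,c}&=\Gamma_{nbc}(z_{db}+z_{dc}),\\ \nabla_nV_{b,-b,b,c}&=\Gamma_{nbc}(w_{bc}+z_{bc}).\end{aligned}\tag{9}$$
A component of $\nabla_nV$ vanishes if no two of its four indices are opposite.

Assume now that $\tau_{123}\ne0$. For the rest of Section 3, $(a,b,c)$ denotes any permutation of $(1,2,3)$. Put $\Lambda=x_1+x_2+x_3$ and
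$$s_a=x_b+x_c,\quad \mu_a=1/s_a,\quad Z_a=z_{bc},\quad Y_a=w_{bc}+z_{bc},\quad L_a=w_{bc}+w_{b,-c}=2Y_a-3Z_a.$$
The $s_a$ are distinct and nonzero. We will use two elementary facts about triples $(y_1,y_2,y_3)$.

**(L1)** *If $\mu_a(y_b+y_c)+\mu_b(y_a+y_c)=0$ for all permutations, then $y=0$.* Indeed, the three numbers $\mu_a(y_b+y_c)$ have vanishing pairwise sums, so they vanish.

**(L2)** *If $\mu_a(y_b-y_c)+\mu_b(y_a-y_c)=0$ for all permutations and $\Lambda\neq0$, then $y_1=y_2=y_3$.* Indeed, $y_b-y_c=ts_a$ for cyclic permutations with a common $t$. Summing gives $2t\Lambda=0$.

**Lemma 2.** *At a point where $\tau_{123}\ne0$, we have $z_{da}=0$ for $|d|>3$. There are numbers $\eta,\delta,\lambda$ such that*
$$Z_a=\eta-\delta x_a,\qquad L_b-L_c=\lambda(x_c^2-x_b^2),\qquad 2\eta\sum\mu_a+3\delta+2\lambda\Lambda=0.\tag{10}$$
*If $\eta=\delta=\lambda=0$, then all $Y_a$ and $Z_a$ vanish.*

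*Proof.* Put $F_c=-F_{abc}/\tau_{abc}$, so that $F_1+F_2+F_3=0$. By (8), $B_{dab|-d,c}=F_{abc}$ whenever $d\notin\{a,b,-c\}$. Evaluate this using (9) and $\Gamma_{abc}=\mu_a\tau_{abc}$. The cases $|d|>3$, $d=c$ and $d=-a$ give respectively
$$F_c=\mu_a(w_{db}-w_{d,-c})+\mu_b(w_{da}-w_{d,-c}),\tag{11}$$
$$F_c=\mu_c(Z_a+Z_b)+\mu_aY_a+\mu_bY_b,\tag{12}$$
$$F_c=\mu_a(Y_c-2Z_c-Y_b+Z_b)-\mu_bY_b.\tag{13}$$
Subtract (11) for $-d$ from (11) for $d$. Then (L1) gives $z_{da}=0$.

The difference of (12) and (13) is
$$\mu_c(Z_a+Z_b)+2\mu_bY_b+\mu_a(Y_a+Y_b-Y_c+2Z_c-Z_b)=0.$$
Subtract the same equation with $b,c$ exchanged. With $\rho_a=\mu_a(Z_b+Z_c-2Y_a)$, the result is
$$L_b-L_c=s_a(\rho_b-\rho_c).$$
The cyclic sum of this equation shows that $\rho_a=\rho+\lambda s_a$ for some $\rho,\lambda$. This gives the second formula in (10).

The identity $4Z_a=Z_1+Z_2+Z_3-L_a-s_a\rho_a$ now gives the first formula, with $4\delta=-\rho-2\lambda\Lambda$. Summing (12) over $c$ gives
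$$0=\sum_a\big(2\mu_a(Z_b+Z_c)-\rho_a\big)=4\eta\sum\mu_a+6\delta+4\lambda\Lambda .$$
Finally, $\eta=\delta=\lambda=0$ implies $Z_a=\rho_a=0$, and so $Y_a=0$. ∎

### 3.3 Proof of Theorem A

Up to order and overall sign there are four separated triples. By Lemma 1(b), each corresponding component of $\tau$ obstructs one conjugate pair of structures. It suffices to show that, on a dense open subset of $\{W\ne0\}$, at most one of these four components is nonzero at each point.

*Suppose $W$ is diagonal near the point.* If two components are nonzero, we may relabel so that they are $\tau_{123}$ and $\tau_{1,2,-3}$. Apply Lemma 2 for both orientations of $E_3$, marking the second by tildes.

The $L_a$ are unchanged, so $\tilde\lambda=\lambda$. Also $\tilde Z=(-Z_1,-Z_2,Z_3)$ and $\tilde x=(x_1,x_2,-x_3)$. The first two entries give $\tilde\eta=-\eta$ and $\tilde\delta=-\delta$. The third then gives $\eta=0$. Hence
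$$3\delta+2\lambda(x_1+x_2+x_3)=0=-3\delta+2\lambda(x_1+x_2-x_3).$$
So $\lambda=\delta=0$. Thus $V=0$, and $W=0$ at the point.

*Suppose $W$ is not diagonal at the point.* By (7), after relabelling we have $v:=W_{1213}\ne0$, and $2x_1+x_2+x_3=0$ nearby. We use (8) with $V=W$.

Give the index $\pm i$ the weight $\pm\epsilon_i\in\mathbb Z^3$, and add weights over strings of indices. By (6), a nonzero $\Gamma$ has weight $\pm\epsilon_i$ or $(\pm1,\pm1,\pm1)$. By (7), a nonzero component of $W$ has weight $0$ or a signed permutation of $(2,1,1)$.

A component of $\nabla W$ of weight $(1,2,2)$ or $(1,2,0)$ can therefore involve only components of $W$ of weights
$$(2,1,1),\quad(1,1,2),\quad(1,2,1),\quad(1,2,-1),\quad(2,1,-1).$$
For the last four, the factor in (7) is $x_3-x_1$, $x_2-x_1$, $3(x_1+x_2)$ and $-2x_3$ respectively. These are nonzero, so only $v$ contributes.

The equations $B_{123|23}=0$ and $B_{3,1,2|-3,2}=B_{-3,1,2|3,2}$ from (8) thus become
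$$v(\Gamma_{2,3,-1}+\Gamma_{3,2,-1})=0,\qquad v\,\Gamma_{2,-3,-1}=v\,\Gamma_{-3,2,-1}.$$
Equivalently,
$$\Big(\frac1{x_3-x_1}-\frac1{x_2-x_1}\Big)\tau_{2,3,-1}=0,\qquad \frac{2x_2}{x_2^2-x_1^2}\,\tau_{2,-3,-1}=0.$$
Both components vanish. Exchanging $2$ and $3$ gives $\tau_{3,-2,-1}=0$ as well. Only $\tau_{123}$ remains.

The two cases cover a dense open set. ∎

### 3.4 Proof of Theorem B

Here $W$ is diagonal, and we may assume $\tau_{123}(p)\ne0$. Nonresonance gives $\Lambda\ne0$. Throughout, $|d|>3$.

*Case 1: $Z_1=Z_2=Z_3=0$ at $p$.* By (10), $\eta=\delta=\lambda=0$. Hence $V$ vanishes on $E$, and $F_c=0$ by (12). By (11) and (L2), $w_{d,\pm a}$ is independent of $a$ and of the sign. Therefore
$$V=\sum_{d>3}w_{d1}\,(g|_E)\circ g_d+V|_{E^\perp}$$
at $p$. This tensor is $SO(E)$-invariant, and so is its Weyl part $W$.

*Case 2: some $Z_a(p)\ne0$, and $m\ge4$.* By (10), at least two of the $Z_a$ are nonzero near $p$. Join $i$ to $j$ when $z_{ij}\ne0$. Then $\{1,2,3\}$ is connected. By Lemma 2, no edge leaves a separated triple carrying a nonzero component of $\tau$. Hence, near $p$, every such triple lies entirely in $E$ or entirely in $E^\perp$.

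Since $z_{dc}$ vanishes near $p$, equations (8) and (9) give
$$0=B_{b,d,-d|c,-c}=q_{db}z_{bc}.$$
For each $b$ some $z_{bc}$ is nonzero, so $r_{db}=0$.

Next, $R_{abcd}=0$ because the four indices are separated. We also have $\Gamma_{bcd}=\Gamma_{acd}=0$, and $\nabla_{e_a}e_d\equiv p_{ad}e_a$ modulo $e_d$. Computing the curvature from its definition gives
$$0=R_{abcd}=\tau_{abc}\big[(\mu_a+\mu_b)p_{-c,d}-\mu_bp_{ad}-\mu_ap_{bd}\big].$$
Replace $d$ by $-d$ in the bracket, conjugate, and subtract, using $\overline{p_{a,-d}}=p_{-a,d}$. We obtain
$$\mu_a(q_{bd}+q_{cd})+\mu_b(q_{ad}+q_{cd})=0.$$
By (L1), $r_{ad}=0$.

By Lemma 1(c), the distributions $E$, $E^\perp$ and $\operatorname{span}(e_{\pm a},e_d)$ are involutive. They are annihilated by $r_4$, $r_1$ and $r_a$ respectively. Since $d\kappa=-dr_i$ for every $i$, it follows that $d\kappa=0$. Rescale so that $\kappa=0$ and apply Lemma 1(d). This is alternative 2.

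*Einstein metrics, $m\ge3$.* Now $R=V+g\circ\Pi$ with $\Pi=\sum u_ig_i$. Differentiating $\Pi$ gives
$$F_c=\mu_a(u_c-u_b)+\mu_b(u_c-u_a).$$
By (11) and (L2), $w_{da}+u_a$ is independent of $a$. The Ricci component
$$\sum_nR_{a,n,-a,-n}=L_b+L_c+2\sum_{d>3}w_{da}+(2m-2)u_a+2\sum_iu_i$$
is also independent of $a$. Hence so is $4u_a-L_a$. By (10), $F_c-\frac34\lambda s_c$ is then independent of $c$.

On the other hand, substituting $Z_b+Z_c=2\eta-\delta s_a$ and $\rho_a=\rho+\lambda s_a$ into (12) shows that $F_c-\eta/s_c-\frac12\lambda s_c$ is independent of $c$. Thus $\eta/s-\lambda s/4$ takes the same value at three distinct points. This forces $\eta=\lambda=0$, and then $\delta=0$ by (10). We are in Case 1. ∎

## 4. The eigenvalues under condition (H)

### 4.1 Structure equations

Put $\Psi_c=\sum_{i\ne|c|}q_{ic}\,e^i\wedge e^{-i}$.

**Lemma 3.** *A 2-form with simple spectrum is CKY and satisfies* (H) *if and only if there are 1-forms $\alpha_c=\bar\alpha_{-c}$ with*
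$$de^{-c}=\alpha_{-c}\wedge e^{-c}-\Psi_c,\qquad(\alpha_c+\alpha_{-c})(e_b)=h_{cb}\quad(|b|\ne|c|).\tag{14}$$

*Proof.* We have $de^{-c}(e_a,e_b)=\Gamma_{bac}-\Gamma_{abc}$. So (14) says, for separated indices, that $\Gamma_{abc}=\Gamma_{bac}$, that $\Gamma_{ccb}=0$, and that $\Gamma_{-a,b,a}$ and $\Gamma_{a,b,-a}$ have difference $q_{ab}$ and sum $h_{ab}$. These conditions are equivalent to (6) with $\Gamma_{abc}=0$ on separated triples. ∎

For the rest of Section 4, let $m\ge3$ and let the pair satisfy (H). For separated $b,c$ define
$$C_{bc}=C_{cb}=\frac{d\kappa(e_b,e_c)}{\xi_c-\xi_b}.$$
The next lemma gives the algebraic relation on which the classification rests.

**Lemma 4.** *We have $d\kappa(e_j,e_{-j})=0$ and, for separated indices,*
$$r_{ic}(r_{cb}-r_{ib})=C_{bc}(\xi_c-\xi_i),\tag{15}$$
$$e_b(x_ix_br_{ib})=\alpha_{-b}(e_b)\,x_ix_br_{ib}.\tag{16}$$

*Proof.* First,
$$d\kappa(e_j,e_{-j})=r_j([e_j,e_{-j}])=\sum_{|c|\ne j}q_{jc}r_{j,-c}=0,$$
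because the terms $c$ and $-c$ cancel by (5).

From (14) we obtain
$$d(e^l\wedge e^{-l})=(\alpha_l+\alpha_{-l})\wedge e^l\wedge e^{-l}-\Psi_{-l}\wedge e^{-l}+e^l\wedge\Psi_l,\tag{17}$$
$$d\alpha_{-c}\wedge e^{-c}+\alpha_{-c}\wedge\Psi_c-d\Psi_c=0.\tag{18}$$
Evaluate (18) on $(e_b,e_i,e_{-i})$, where $b\ne-c$ and $i\ne|b|,|c|$. With the convention $q_{cc}=0$, this gives
$$e_b(q_{ic})+\big(h_{ib}-\alpha_{-c}(e_b)\big)q_{ic}+q_{ib}q_{bc}=0.\tag{19}$$
For $b=c$ this is (16), since $h_{ib}=e_b\log|x_b^2-x_i^2|$.

Now let $i,b,c$ be separated. Put
$$C'=\frac{r_{ic}(r_{cb}-r_{ib})}{\xi_c-\xi_i},\qquad M'=d(r_{ic}e^c)(e_b,e_c)=e_b(r_{ic})+\alpha_c(e_b)r_{ic}.$$
Define $C'',M''$ by exchanging $b$ and $c$. With $G=2x_ix_c/(x_c^2-x_i^2)$ we have $q_{ic}=Gr_{ic}$ and
$$r_{ic}\,e_b\log|G|=(\xi_c+\xi_i)C',\qquad \frac{q_{ib}q_{bc}}G=\Big(\frac{2\xi_b}{\xi_b-\xi_c}-\frac{2\xi_b}{\xi_b-\xi_i}\Big)r_{ib}r_{bc}.$$
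Divide (19) by $G$, substitute $\alpha_{-c}(e_b)=h_{cb}-\alpha_c(e_b)$, and use (5). The result is
$$M'=\frac{2\xi_b(\xi_c-\xi_i)}{\xi_b-\xi_c}(C'-C'')-(\xi_c+\xi_i)C'.\tag{20}$$

Every term of $\Psi_{\pm i}$ and $d\Psi_{\pm i}$ contains a factor $e^l\wedge e^{-l}$. So (18) also gives $d\alpha_{\pm i}(e_b,e_c)=0$. On the involutive plane spanned by $e_b,e_c$, we have
$$\tfrac12(\alpha_i+\alpha_{-i})=d\log|x_i|+\frac{\xi_i}{\xi_b-\xi_i}r_{ib}e^b+\frac{\xi_i}{\xi_c-\xi_i}r_{ic}e^c.$$
Take the exterior derivative, evaluate on $(e_b,e_c)$, and divide by $\xi_i$. Using (20),
$$0=\frac{M'+2\xi_cC'}{\xi_c-\xi_i}-\frac{M''+2\xi_bC''}{\xi_b-\xi_i}=3(C'-C'').$$
Finally, $d\kappa(e_b,e_c)=-dr_i(e_b,e_c)=M''-M'=(\xi_c-\xi_b)C'$. This proves (15). ∎

From now on we shrink the domain finitely many times, so that each function under consideration is either identically zero or nowhere zero. This can be done inside any open set. The conclusions therefore hold near every point of a dense open set.

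Our aim is to reach, in most cases, the form
$$x_i=f(\theta_i-\Theta),\qquad d\theta_i\in E_i^*,\qquad\Theta=\tfrac12\sum\theta_i,\qquad f''=kf.\tag{21}$$

### 4.2 The case $d\kappa\ne0$

**Proposition 5.** *If $d\kappa\ne0$, then after a conformal change and a choice of orientations,* (21) *holds with $f(t)=\sinh t$, $\cosh t$, $t$ or $\sin t$. At least two of the $\theta_i$ are nonconstant.*

*Proof. Step 1: solving (15).* Relabel so that $C_{12}\ne0$. If $r_{12}$ vanished identically, then $r_1$ would annihilate the involutive plane spanned by $e_1,e_2$, forcing $C_{12}=0$. So $r_{12}\ne0$, and likewise $r_{21}\ne0$.

For $i\ge3$, (15) gives
$$r_{i2}(r_{21}-r_{i1})=C_{12}(\xi_2-\xi_i),\qquad r_{i1}(r_{12}-r_{i2})=C_{12}(\xi_1-\xi_i).\tag{22}$$
Replacing $2$ by $-2$ conjugates $r_{i2}$ and $r_{12}$. Comparing the two versions shows that conjugation multiplies both $r_{i2}$ and $r_{12}-r_{i2}$ by $C_{1,-2}/C_{12}$. Hence $r_{i2}/r_{12}$ is real. Similarly $r_{i1}/r_{21}$ is real.

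Put $\ell=C_{12}/(r_{12}r_{21})\ne0$. Subtracting the equations (22) gives
$$r_{i2}/r_{12}-r_{i1}/r_{21}=\ell(\xi_2-\xi_1).$$
So $\ell$ is real, and we can define real functions $\psi_i=\psi_{-i}$ by
$$\psi_1+\psi_2=1,\qquad\psi_2-\psi_1=\ell(\xi_2-\xi_1),\qquad\psi_i=\frac{r_{i1}}{r_{21}}-\psi_1=\frac{r_{i2}}{r_{12}}-\psi_2\quad(i\ge3).$$
We claim that there are a real function $k$ and a real 1-form $\nu$, with components $\nu_b=\nu(e_b)$, such that
$$\psi_i^2=k+\ell\xi_i,\qquad r_{ib}=\nu_b(\psi_i+\psi_b)\quad(i\ne|b|).\tag{23}$$
The first formula follows from (22) and the definitions. It shows that the $\psi_i^2$ are distinct. The second holds for $b=1$, with $\nu_1=r_{21}$.

For $j\ne1$ and $i\ne1,j$, the equation $r_{ij}(r_{j1}-r_{i1})=C_{1j}(\xi_j-\xi_i)$ gives $r_{ij}=\nu_j(\psi_i+\psi_j)$, with $\nu_j=C_{1j}/(\ell\nu_1)$. The equation $r_{i1}(r_{1j}-r_{ij})=C_{1j}(\xi_1-\xi_i)$ then gives the same formula for $r_{1j}$. Conjugation completes the proof of (23). Note that $\nu_1\nu_2\ne0$.

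We may multiply all $\psi_i$ by a common function and divide $\nu$ by it. This multiplies $k$ and $\ell$ by its square. A conformal change rescales $\ell$ alone. We can therefore arrange
$$(k,\ell)\in\{(1,1),\ (1,-1),\ (0,1),\ (-1,1)\}.$$

*Step 2: differentiating.* Let $\nu^{(i)}$ be the $E_i^*$-component of $\nu$. Put $\beta_i=\nu-2\nu^{(i)}$, and define a real 1-form $\chi$ by $\chi(e_b)=\kappa(e_b)+\nu_b\psi_b$. Then (23) gives
$$d\log|x_i|=\chi+\psi_i\beta_i,\qquad\psi_i\,d\psi_i=(k-\psi_i^2)(\chi+\psi_i\beta_i).\tag{24}$$
We show that no $\psi_i$ vanishes and that we can take $\chi=0$.

If $\nu_b\ne0$, then (16) says that $e_b\log|x_i(\psi_i+\psi_b)|$ is independent of $i\ne|b|$. When $\psi_i\psi_b\ne0$, (24) evaluates this quantity as
$$\nu_b\psi_b+\frac{k\,\chi(e_b)}{\psi_i\psi_b}.\tag{25}$$
Suppose $\psi_j\equiv0$. Then $k\ne0$ by (23), and $\chi=0$ by (24). Choose $b\in\{1,2\}\setminus\{j\}$. For $i=j$ the quantity equals $\nu_b\psi_b-k\nu_b/\psi_b$. For any third index it equals $\nu_b\psi_b$, a contradiction. So we may assume that no $\psi_i$ vanishes. Then (25) gives $k\chi(e_b)=0$ whenever $\nu_b\ne0$.

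If $\nu_b\equiv0$, then $e_b$ annihilates all the functions $\log|x_i/x_1|$. Applying $[e_b,e_1]\in\operatorname{span}(e_b,e_1)$ to them shows that $e_b(r_{i1})/r_{i1}$ is independent of $i\ne1$. Hence so is
$$e_b\log|\psi_i+\psi_1|=\Big(\frac k{\psi_i\psi_1}-1\Big)\chi(e_b).$$
Again $k\chi(e_b)=0$. Thus $\chi=0$ if $k\ne0$.

If $k=0$, orient the planes so that $\psi_i=1/x_i$, and put $\omega=\sum\omega_i$. For positive $b\ne i$, (17) and (24) give
$$d\omega(e_b,e_i,e_{-i})=\mathrm i(h_{ib}+q_{ib})=2\mathrm i\,e_b\log|x_b+x_i|=2\mathrm i\,\chi(e_b).$$
Also $d\omega$ vanishes on separated triples. Hence $d\omega=2\chi\wedge\omega$, so $d\chi\wedge\omega=0$. As $m\ge3$, this forces $d\chi=0$. A conformal change, keeping $\psi_i=1/x_i$, adds $du$ to $\chi$. So here too we can take $\chi=0$.

*Step 3: the functions $\theta_i$.* The point $(x_i,y_i)$, with $y_i=\psi_ix_i$, lies on the conic $y^2=kx^2+\ell$. Reversing the orientation of $E_i$ if necessary, we can write it as $(f(t_i),f'(t_i))$. Here $f(t)=\sinh t,\cosh t,t,\sin t$ in the four respective cases.

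Since $y_i\ne0$, (24) gives $dt_i=\beta_i$. Put
$$\theta_i=t_i-\frac1{m-2}\sum_jt_j.$$
Then $d\theta_i=-2\nu^{(i)}$ and $t_i=\theta_i-\Theta$. ∎

### 4.3 The case $d\kappa=0$

**Proposition 6.** *If $d\kappa=0$, the pair is conformal to a product of Killing pairs. Each factor is of one of three kinds:*

1. *a surface with constant eigenvalue;*
2. *a pair with $x_1$ constant and $0\ne dx_i\in E_1^*$ for all $i\ge2$;*
3. *a pair with $x_i=\exp(\theta_i-2\Theta)$ and $d\theta_i\in E_i^*$.*

*Here the indices and $\Theta$ refer to the factor.*

*Proof.* Rescale so that $\kappa=0$. Write $i\to j$ if $r_{ij}\ne0$. By Lemma 1(d), the pair is a product over the connected components of the underlying undirected graph. Equation (15) says:
$$\text{if }i\to j,\text{ then }r_{il}=r_{jl}\text{ for all }l\ne i,j.\tag{26}$$
Fix a component, and let $A$ be the set of its vertices that receive an arrow. If $|A|=0$ or $|A|=1$, the factor is of kind 1 or 2 respectively.

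Suppose $|A|\ge2$. For distinct vertices, (26) gives two rules: $i\to j\to l$ implies $i\to l$; and $i\to j$ together with $i\to l$ implies $j\to l$.

If $j\in A$ and $j\to l$, choose $i\to j$. Either $i=l$, or $i\to l$; in both cases $l\to j$. So "$\to$ or $=$" is an equivalence relation on $A$, and all arrows from any one vertex end in a single class. By connectedness there is just one class. Hence every vertex points to every vertex of $A$ other than itself.

Given $l\in A$, choose $j\in A\setminus\{l\}$. By (26), $r_{il}=r_{jl}$ for all $i\ne l$. So there are real forms $\nu^{(l)}\in E_l^*$ with $d\log|x_i|=\sum_{l\ne i}\nu^{(l)}$.

Orient the planes so that $x_i>0$. Define the $\theta_l$ by the invertible linear system $\log x_i=-\sum_{l\ne i}\theta_l$. Then $d\theta_l=-\nu^{(l)}$, and the factor is of kind 3. ∎

## 5. Recovering the metric

In this section $m\ge2$. Put $Q_{ij}=\log|(x_j+x_i)/(x_j-x_i)|$.

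**Lemma 7.** *Let $\phi$ be a 2-form with simple spectrum, and fix $j$. Let $U$ be a nonvanishing function with $d\log|U|=d\log|x_i^2-x_j^2|$ on $E_i$ for each $i\ne j$.*

**(a)** *Suppose $dQ_{ij}|_{E_j}=0$ for all $i\ne j$. Then* (14) *holds for $c=\pm j$ if and only if, locally, $g_j=|U|\gamma$ and $\omega_j=U\Omega$, where $\gamma,\Omega$ are pulled back from an oriented Riemannian surface.*

**(b)** *Suppose $0\ne du\in E_j^*$ and $dQ_{ij}|_{E_j}=-c_i\,du$, with the $c_i$ not all zero. Then* (14) *holds for $c=\pm j$ if and only if, locally, for some function $X(u)$ and 1-form $\vartheta$,*
$$g_j=U\Big(\frac{du^2}{X(u)}+X(u)\vartheta^2\Big),\qquad\omega_j=U\,du\wedge\vartheta,\qquad d\vartheta\equiv\frac1U\sum_{i\ne j}c_i\omega_i\pmod{\omega_j}.$$

*Proof.* Let $\zeta$ be any nonvanishing multiple of $e^j$, and write $g_j=w|\zeta|^2$. Since $q_{i,-j}=-e_{-j}(Q_{ij})$, equation (14) for $c=\pm j$ is equivalent to the existence of a 1-form $\alpha$ with
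$$d\zeta=\alpha\wedge\zeta-\mathrm i\sum_{i\ne j}\langle\zeta,dQ_{ij}\rangle\,\omega_i,\qquad2\operatorname{Re}\alpha=d\log|U/w|\ \text{ on }E_j^\perp.\tag{27}$$
Here $\langle\,,\rangle$ is the complex bilinear extension of the metric.

(a) Choose $w=|U|$. Then (27) says exactly that $E_j^\perp$ is integrable and that $|\zeta|^2$ is invariant along its leaves. Equivalently, $|\zeta|^2$ descends to the local leaf space.

(b) Choose $\zeta=du+\mathrm i\pi$ with $\pi$ real. Then $\langle\zeta,dQ_{ij}\rangle=-c_i/w$. The real part of the first equation in (27) is $\operatorname{Re}(\alpha\wedge\zeta)=0$, which forces $\alpha$ to vanish on $E_j^\perp$. So, with $X=U/w$, (27) is equivalent to
$$dX\in E_j^*,\qquad d\pi\equiv w^{-1}\sum c_i\omega_i\pmod{\omega_j}.$$
Write $dX=X_1du+X_2\pi$. Restricting $d^2X=0$ to $E_i$ gives $X_2c_i=0$. Hence $X$ is a function of $u$. Put $\vartheta=\pi/X$. ∎

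**Proposition 8.** *The pairs satisfying* (H) *and* (21), *with each $d\theta_j$ identically zero or nowhere zero, are locally exactly the models $\mathcal V(k,f)$.*

*Proof.* Put $y=\frac12(\theta_i+\theta_j)-\Theta$, which does not involve $\theta_i$ or $\theta_j$, and $v=\frac12(\theta_j-\theta_i)$. The addition formulas give
$$x_j+x_i=2f(y)S'(v),\qquad x_j-x_i=2f'(y)S(v).$$
Consequently
$$x_j^2-x_i^2=2f(y)f'(y)S(\theta_j-\theta_i),\qquad dQ_{ij}|_{E_j}=-\frac{d\theta_j}{S(\theta_j-\theta_i)}.$$
Let $A=\{j:d\theta_j\ne0\}$ and let $D$ be its complement. Apply Lemma 7 with $U=U_j$. It shows that (14) is equivalent to the formulas (3), for some 1-forms $\vartheta_j$, together with a condition on each $d\vartheta_j$.

Since $P_j'(\theta_i)=U_i/S(\theta_i-\theta_j)$ for $i\ne j$, that condition says that
$$\Xi_j:=d\vartheta_j+\sum_{i=1}^m\frac{P_j'(\theta_i)}{U_iU_j}\,\omega_i$$
is a multiple of $\omega_j$, for each $j\in A$.

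The functions $S(t-\theta_i)$ are pairwise nonproportional linear forms in $S(t),S'(t)$. Lagrange interpolation therefore gives
$$P=\sum_{j\in A}P(\theta_j)P_j/U_j\qquad(P\in\mathcal P).$$
So the formulas $\sigma(P)=\sum_{j\in A}P(\theta_j)\vartheta_j$ and $\vartheta_j=\sigma(P_j)/U_j$ are inverse to each other. Differentiate the first, and use the $t$-derivative of the interpolation formula at $t=\theta_i$. This gives
$$d\sigma(P)=-\sum_{l\in D}P'(\theta_l)\Omega_l+\sum_{j\in A}P(\theta_j)\,\Xi_j.\tag{28}$$

In a model, (2) and (28) give $\Xi_j=0$. Hence (14) holds, and the model is a pair satisfying (H).

Conversely, suppose $\Xi_j=\varphi_j\omega_j$. Since $d\theta_j\wedge\omega_j=0$, differentiating (28) gives $\sum_{j\in A}P(\theta_j)\,d\Xi_j=0$ for all $P\in\mathcal P$. Thus $d\Xi_j=0$. For $i\ne j$, the restriction of $d\Xi_j$ to $E_j\times E_i\times E_i$ is
$$-\varphi_j\,d\theta_j\wedge\omega_i/S(\theta_j-\theta_i).$$
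So $\varphi_j=0$, and (2) holds.

For $P$ in a basis of $\mathcal P$, we can now write $\sigma(P)$ as $dt_P$ plus a 1-form pulled back from $\prod\Sigma_l$. The $t_P$, the $\theta_j$ with $j\in A$, and coordinates on the surfaces form a chart, because $g$ is nondegenerate. This identifies the pair with the model. ∎

**Proposition 9.** *The pairs satisfying* (H) *with $x_1$ constant and $0\ne dx_i\in E_1^*$ for $i\ge2$ are locally exactly the models $\mathcal L$.*

*Proof.* The real vector field $\mathrm i[e_2,e_{-2}]$ annihilates every $x_i$. It has a nonzero $E_1$-component, because $q_{21}\ne0$. So all the $x_i$ are functions of $u=x_2$.

Apply Lemma 7(a) to each $j\ge2$, with $U=x_j^2-x_1^2$. Apply Lemma 7(b) to $j=1$, with $U=1$ and $c_i=2x_1x_i'/(x_i^2-x_1^2)$. We obtain (4), with
$$d\vartheta=\varphi\,du\wedge\vartheta+2x_1\sum_{i\ge2}x_i'(u)\,\Omega_i$$
for some function $\varphi$. The $du\wedge\Omega_i$ term of $d^2\vartheta=0$ gives $x_i''=\varphi x_i'$. Taking $i=2$ gives $\varphi=0$, so every $x_i$ is affine in $u$. A chart is obtained as before. The converse follows from Lemmas 7 and 3. ∎

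**Proof of Theorem C.** By Propositions 8 and 9, the models are pairs satisfying (H). The factors listed in (II) have $\kappa=0$, so they are Killing.

Conversely, if $d\kappa\ne0$, Propositions 5 and 8 give (I). If $d\kappa=0$, apply Proposition 6. Factors of kind 2 are models $\mathcal L$ by Proposition 9. A factor of kind 3 satisfies (21) with $f=\exp$ after the conformal change $u=\Theta$, so Proposition 8 applies. This gives (II).

It remains to separate the classes. In (II) we have $d\kappa=0$. A model in (I) satisfies (23) with
$$\psi_i=(f'/f)(\theta_i-\Theta),\qquad\nu=-d\Theta,\qquad\ell=f'^2-kf^2=\pm1.$$
Hence $C_{bc}=\ell\nu_b\nu_c\ne0$ for distinct $b,c\in A$, and $d\kappa\ne0$. Moreover, the conformal invariants
$$\frac{r_{ib}}{r_{cb}}=\frac{\psi_i+\psi_b}{\psi_b+\psi_c},\qquad\frac{r_{ic}}{r_{bc}}=\frac{\psi_i+\psi_c}{\psi_b+\psi_c}$$
determine the $\psi_i$ up to a common real factor. So the signs of $k$ and $\ell$ are conformal invariants, and they distinguish the four classes. ∎

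## 6. Sharpness of Theorems A and B

Invariant Killing 2-forms on flag manifolds were studied in [9]. We verify the examples we need directly.

**Flat space.** On $\mathbb R^{2m}$, with position vector $y$, let $\phi=\phi_0+y\lrcorner\,\tau_0$ for constant forms $\phi_0,\tau_0$. This form is Killing. Take $\phi_0$ simple and nonresonant, and $\tau_0$ generic. By Lemma 1(b), none of the $2^m$ structures is integrable near the origin. For $m\ge4$, alternative 2 fails, since $\tau_0$ is nonzero on every separated triple. So Theorem A needs $W\ne0$, and Theorem B needs alternative 1.

**The flag manifold $SU(3)/T^2$.** Orient the root planes $E_1,E_2,E_3$ by roots summing to zero. Choose distinct positive constants $x_1,x_2,x_3$, and put $\mu_a=1/(x_b+x_c)$. Scale the normal metric on $E_a$ by $t_a=\mu_b+\mu_c$.

By torus invariance, $\Gamma_{abc}$ with $b,c$ separated vanishes unless $\{a,b,c\}=\pm\{1,2,3\}$. For permutations of $(1,2,3)$, Koszul's formula gives
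$$\Gamma_{abc}=N_{abc}(t_b+t_c-t_a)=2\mu_aN_{abc},$$
with $N$ totally skew and nonzero. By Lemma 1, $\sum x_i\omega_i$ is Killing and exactly six structures are integrable.

The manifold is compact, simply connected and not a sphere. By Kuiper's theorem it is not conformally flat, so by homogeneity $W$ vanishes nowhere. Thus "six" is optimal.

Now take the product with a surface, choosing generic constant eigenvalues. This pair is nonresonant. It violates alternative 1, which would force the Weyl tensor of the six-dimensional factor to vanish. So alternative 2 is needed.

**A resonant example.** On $\mathfrak{su}(4)$ with an invariant inner product, the form $\phi_y(X,Y)=\langle y,[X,Y]\rangle$ is Killing. Its kernel at a regular element $y$ is the normal space of the adjoint orbit. So it restricts to a Killing form on that orbit. The eigenplanes are the root planes $E_\alpha$, and the eigenvalues are the root values $\alpha(y)$. The spectrum is simple for generic $y$.

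The form $d\phi$ is nonzero on distinct overlapping triples of root planes, so alternative 2 fails. The second fundamental form of the orbit is $\sum_\alpha g|_{E_\alpha}\,n_\alpha$, where $n_\alpha=-\alpha/\alpha(y)$. Take orthonormal bases $X,X'$ of $E_\alpha$ and $Y,Y'$ of a different root plane $E_\beta$. The Gauss equation gives
$$\sec(X,X')+\sec(Y,Y')-\sec(X,Y)-\sec(X',Y')=|n_\alpha-n_\beta|^2\ne0.$$
The left side depends only on $W$. It would vanish if $W$ were $SO(E)$-invariant for a six-dimensional $E\supset E_\alpha\oplus E_\beta$. So alternative 1 fails too, and nonresonance cannot be omitted from Theorem B.
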